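\documentclass[twocolumn,prl,aps]{revtex4-1}
\usepackage{amsmath,amsfonts,bm}
\begin{document}
\title{\bf Oscillating nuclear electric dipole moment produces atomic, molecular and crystal EDM linear in the frequency, and no faster growth is possible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An oscillating nuclear electric dipole moment (EDM), such as that induced by axion dark matter, is known to give a neutral atom or molecule an EDM proportional to the square of the frequency $\omega$. We show that this suppression is not fundamental and find the law which replaces it. In a static magnetic field, the oscillating nuclear EDM acts on an atom exactly as a uniform electric field which contains a term linear in $\omega$. This term exceeds the known one by the ratio of the electron cyclotron frequency to $\omega$, and it has a counterpart in molecules. We then prove that in any system in equilibrium the induced EDM is at most $\omega\sqrt{\alpha_0\Lambda}$ times a resonance factor. Here $\alpha_0$ is the static polarizability and $\Lambda$ depends only on the masses, charges and EDMs of the nuclei. A similar limit holds for the absorbed energy. At low frequency every molecule falls far below the absorption limit, whether or not it has parity doublets. A piezoelectric plate with oppositely polarized halves reaches a frequency-independent fraction of both limits, and the Schiff moment contribution cancels in it. Estimates are given for ${}^3$He, ${}^{129}$Xe, ThO and AlN.
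\end{abstract}

\maketitle

\textbf{Introduction:} Axion dark matter gives nuclei an EDM $\bf d$ which oscillates at the frequency $\omega=m_ac^2/\hbar$ \cite{Graham}. A constant nuclear EDM is hidden inside a neutral system \cite{Schiff}, apart from effects of the nuclear size \cite{SFK} and of the hyperfine interaction \cite{Porsev}. Flambaum and Tran Tan \cite{FT} found that an oscillating one is not. For a neutral atom with nuclear charge $Ze$ and polarizability $\alpha$ they obtained
\begin{equation}\label{old}
{\bf D}_{\rm atom}=-\frac{m_e\omega^2\alpha}{Ze^2}\,{\bf d}\,.
\end{equation}
For a diatomic molecule they obtained a much larger EDM, which is again proportional to $\omega^2$ below the first rotational level. They also pointed to parity doublets, polyatomic molecules and solids as promising systems. The same $\omega^2$ factor governs the field on a nucleus in atoms \cite{F2018}, molecules \cite{TFS} and ionic crystals \cite{FS}, and the amplitudes of transitions driven by $\bf d$ \cite{FTBW}. Proposals to observe an axion-induced polarization of solids rely on the Schiff moment instead \cite{Piezo,BZ}.

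In this paper we ask whether the factor $\omega^2$ can be avoided, and how large the induced EDM can be in any system. We first show that a magnetic field lowers the power of the frequency from two to one, Eq.~\eqref{atom}. We then prove that the first power is optimal, with a sharp constant, Eq.~\eqref{limitD}. Finally, we show that a piezoelectric plate reaches this limit up to a constant factor, Eq.~\eqref{fraction}. To our knowledge these three results are new.

Several ingredients are known. Shifting the nuclear coordinate is Schiff's method \cite{Schiff}. A force of the form \eqref{force} below also follows from the derivative axion--fermion coupling, and Ref.~\cite{BMTZ} proposed detecting it with a resonator whose halves are oppositely polarized. Ref.~\cite{FS} showed that sound produces an electric field on a nucleus, and Ref.~\cite{HY} considered axion EDM forces on mechanical sensors. Piezoelectric readout of the Schiff moment is due to Ref.~\cite{Piezo}. Sum rules have been used to limit axion--photon conversion \cite{Lasenby} and dark matter--electron scattering \cite{Barker}.

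\textbf{Screening theorem in a magnetic field:} Consider nonrelativistic point particles with masses $m_j$, charges $q_j$ and positions ${\bf r}_j$ in a uniform static field $\bf B$. In Gaussian units,
\begin{equation}\label{H0}
H_0=\sum_j\frac{\bm\Pi_j^2}{2m_j}+V_0\,,\qquad
\bm\Pi_j={\bf p}_j-\frac{q_j}{c}{\bf A}({\bf r}_j)\,,
\end{equation}
where ${\bf A}={\bf B}\times{\bf r}/2$ and $V_0$ is the electrostatic energy. For the nuclei we write $M_a$, $Z_ae$ and ${\bf R}_a$. As in Ref.~\cite{FT}, the hyperfine interaction is left out. The nuclear spins then precess independently of the orbital motion, and to first order in the EDMs we may treat ${\bf d}_a(t)$ as given vectors.

An EDM separates the center of charge of a nucleus from its center of mass by
\begin{equation}
\bm\xi_a(t)={\bf d}_a(t)/(Z_ae)\,.
\end{equation}
In Appendix A we show that the Hamiltonian with the EDMs is unitarily equivalent to
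\begin{equation}\label{force}
H=H_0-\sum_aM_a\ddot{\bm\xi}_a\cdot{\bf R}_a\,.
\end{equation}
In this representation ${\bf D}=\sum_jq_j{\bf r}_j$ is the total EDM, including the bare moments ${\bf d}_a$. Thus an oscillating EDM is equivalent to a force $M_a\ddot{\bm\xi}_a$ on its nucleus. This remains true if $V_0$ includes static external potentials.

Equation \eqref{force} seems to imply an $\omega^2$ law. However, the displacement of a free body under a given force grows as $1/\omega^2$. The charges of a free system of total mass $M_T$ therefore oscillate together by
\begin{equation}
{\bf s}(t)=\frac{1}{M_T}\sum_aM_a\bm\xi_a(t)\,,
\end{equation}
with no suppression at all. In a magnetic field this motion polarizes the system. For a free neutral system, a second transformation (Appendix A) gives
\begin{equation}\label{moving}
H=H_0-{\bf D}\cdot\frac{\dot{\bf s}\times{\bf B}}{c}
-\sum_aM_a\ddot{\bm\xi}_a\cdot({\bf R}_a-{\bf R}_{\rm cm})\,,
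\end{equation}
where ${\bf R}_{\rm cm}$ is the center of mass. Equations \eqref{force} and \eqref{moving} hold for any state, frequency, field strength and particle masses. For constant ${\bf d}_a$ they reduce to the Schiff theorem.

\textbf{Atomic EDM linear in the frequency:} In a neutral atom with nuclear mass $M$ we have the identity ${\bf R}-{\bf R}_{\rm cm}=m_e{\bf D}/(eM_T)$. Equation \eqref{moving} becomes $H=H_0-{\bf D}\cdot\bm{\mathcal E}$, where
\begin{equation}\label{Eeff}
\bm{\mathcal E}=\frac{M}{M_T}\,\frac{1}{Ze}
\left(\frac{m_e}{e}\,\ddot{\bf d}+\frac{1}{c}\,\dot{\bf d}\times{\bf B}\right).
\end{equation}
Every internal effect of the nuclear EDM is therefore that of the uniform electric field $\bm{\mathcal E}$. This includes induced moments and transition amplitudes, both on and off resonance.

Let $\bf d$ be perpendicular to $\bf B$ and rotate about it with angular velocity $\Omega$, of either sign. Then $\ddot{\bf d}=-\Omega^2{\bf d}$ and $\dot{\bf d}\times{\bf B}=\Omega B{\bf d}$. For an atom whose state is symmetric about $\bf B$,
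\begin{equation}\label{atom}
{\bf D}_{\rm atom}=\frac{M}{M_T}\,\frac{m_e\alpha(\Omega)}{Ze^2}\,
\Omega\,(\omega_c-\Omega)\,{\bf d}\,.
\end{equation}
Here $\omega_c=eB/(m_ec)$, and $\alpha(\Omega)$ is the polarizability of the free atom, in the field $\bf B$, for an electric field with the same rotation. For a closed-shell atom in laboratory fields it is very close to the static value.

At $B=0$ and $M\to\infty$ we recover Eq.~\eqref{old}. The magnetic field splits the double zero of that formula into simple zeros at $\Omega=0$ and $\Omega=\omega_c$. At the second zero the electron cloud follows the nucleus along a free cyclotron orbit, so the screening is again perfect. For $|\Omega|\ll\omega_c$ the EDM is linear in $\Omega$ and exceeds Eq.~\eqref{old} by the factor $\omega_c/|\Omega|$. At $B=10$~T we have $\hbar\omega_c=1.2\times10^{-3}$~eV, so the new term dominates for axion masses below about a meV.

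The axion-induced EDM is ${\bf d}=d_0\cos(\omega t)\langle{\bf I}\rangle/I$, where $\bf I$ is the nuclear spin. Its transverse part is a sum of two rotating vectors with
\begin{equation}
\Omega=-\gamma B\pm\omega\,,
\end{equation}
where $\gamma$ is the nuclear gyromagnetic ratio. For $\omega\ll|\gamma B|$ the ratio $D_{\rm atom}/d$ does not depend on the axion mass. The longitudinal part of $\bf d$ still obeys Eq.~\eqref{old}.

The rotation of the nuclear spin by an applied oscillating electric field is enhanced in the same way. The field in the rest frame of the nucleus is ${\bf E}_N=M\ddot{\bf R}/(Ze)$. The center of mass is accelerated only by the Abraham force \cite{Tiggelen}, $M_T\ddot{\bf R}_{\rm cm}=\dot{\bf D}\times{\bf B}/c$. Hence
\begin{equation}\label{EN}
{\bf E}_N=\frac{M}{M_T}\,\frac{1}{Ze}
\left(\frac{m_e}{e}\,\ddot{\bf D}+\frac1c\,\dot{\bf D}\times{\bf B}\right).
\end{equation}
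With ${\bf D}=\alpha{\bf E}$, the first term is the result of Ref.~\cite{F2018}. For a transverse field rotating at $\Omega$, the second term is larger by $\omega_c/|\Omega|$.

Table~\ref{tab} gives examples. Although the gain is two to three orders of magnitude, the EDM of these ground-state atoms remains below the frequency-independent hyperfine contribution. The latter is about $10^{-7}d$ in helium \cite{Schiff} and $4\times10^{-6}d$ in xenon \cite{Porsev}.

\begin{table}
\begin{tabular}{|c|c|c|c|}
\hline
 & $\hbar\Omega$ (eV) & Eq.~\eqref{old} & Eq.~\eqref{atom}\\
\hline
${}^3$He & $1.3\times10^{-6}$ & $1.7\times10^{-15}$ & $1.4\times10^{-12}$\\
\hline
${}^3$He & $10^{-5}$ & $9.3\times10^{-14}$ & $1.1\times10^{-11}$\\
\hline
${}^{129}$Xe & $4.9\times10^{-7}$ & $1.6\times10^{-16}$ & $3.8\times10^{-13}$\\
\hline
${}^{129}$Xe & $10^{-5}$ & $6.8\times10^{-14}$ & $7.8\times10^{-12}$\\
\hline
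\end{tabular}
\caption{The ratio $|D_{\rm atom}/d|$ at $B=10$~T, compared with Eq.~\eqref{old} at $\omega=\Omega$. The first and third rows are at the Larmor frequency and apply to all much lighter axions. We use $\alpha=1.38\,a_B^3$ for He and $27.3\,a_B^3$ for Xe.}\label{tab}
\end{table}

\textbf{Molecular EDM linear in the frequency:} The last term of Eq.~\eqref{moving} is of second order in the frequency. Consequently, any free neutral system whose internal response is regular at zero frequency acquires the EDM
\begin{equation}\label{general}
{\bf D}=\hat\alpha(0)\,\frac{\dot{\bf s}\times{\bf B}}{c}+O(\Omega^2)\,,
\end{equation}
where $\hat\alpha$ is its polarizability tensor. No other property of its structure enters the leading term.

For a rigid polar diatomic molecule we can also keep the second-order term. Let ${\bf R}_1-{\bf R}_2=\bar X{\bf N}$ and ${\bf D}=\bar d\,{\bf N}$, with $\bf N$ a unit vector, and neglect the electron mass. Then Eq.~\eqref{moving} again describes a uniform field,
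\begin{equation}\label{mol}
\bm{\mathcal E}=\frac{\mu_N\bar X}{\bar d}
\left(\ddot{\bm\xi}_1-\ddot{\bm\xi}_2\right)+\frac{\dot{\bf s}\times{\bf B}}{c}\,,
\end{equation}
where $\mu_N$ is the reduced nuclear mass. This holds in every rotational state and at any temperature. In the ground state at $B=0$,
\[
\alpha=\frac{2\bar d^{\,2}E_{\rm rot}}{3(E_{\rm rot}^2-\hbar^2\omega^2)}\,,\qquad
E_{\rm rot}=\frac{\hbar^2}{\mu_N\bar X^2}\,,
\]
and ${\bf D}=\alpha\bm{\mathcal E}$ is the molecular formula of Ref.~\cite{FT}, up to the sign convention for $\bar d$. If ${\bf d}_2=0$, the linear term dominates for $|\Omega|<|\bar d|B/(M_2\bar Xc)$.

\textbf{Upper limit on the induced EDM:} We now allow any system described by Eq.~\eqref{H0}, with any number of particles and any static external fields. We make two assumptions. The spectrum is discrete, with a free system treated as the limit of a weak trap. The orbital motion is in equilibrium, in the sense that the populations $p_n$ are a non-increasing function of the energy. This includes the ground state and all temperatures.

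Write $\bm\xi_a(t)=\bm\xi_af(t)$; a rotating EDM is a sum of two such terms. Equation \eqref{force} reads $H=H_0-\ddot f\,G$ with $G=\sum_aM_a\bm\xi_a\cdot{\bf R}_a$. Define
\begin{equation}
\Lambda=\sum_aM_a\xi_a^2=\sum_a\frac{M_ad_a^2}{Z_a^2e^2}\,,
\end{equation}
which does not depend on how the nuclei are bound. We represent a line of full width $\Gamma$ by $f=e^{-izt}$ with $z=\omega+i\Gamma/2$. Let $\nu_k>0$ be the transition frequencies of the system, and put
\begin{equation}
Q=\frac{|z|}{2\min_k|\nu_k-z|}\le\frac{|z|}{\Gamma}\,.
\end{equation}
On resonance $Q\approx\omega/\Gamma$ is the enhancement factor of Ref.~\cite{FT}. Far from resonances $Q\lesssim1$.

In Appendix B we prove that the amplitude of any component of the induced EDM obeys
\begin{equation}\label{limitD}
|D|\le\left(Q+\tfrac12\right)|z|\,\sqrt{\alpha_0\Lambda}\,,
\end{equation}
where $\alpha_0$ is the static polarizability in the same direction. Thus, at a given polarizability and resonance factor, no system does better than the first power of the frequency. Equation \eqref{atom} shows that this power is reached. The constant is also sharp: a nucleus bound harmonically to a heavy opposite charge gives equality on resonance as $Q\to\infty$.

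The energy absorbed from a pulse $f(t)$ with Fourier transform $\tilde f$ is, to leading order,
\begin{equation}\label{limitW}
W=\frac{\Lambda}{2}\sum_kg_k\,\nu_k^4|\tilde f(\nu_k)|^2
\le\frac{\Lambda}{2}\max_\nu\,\nu^4|\tilde f(\nu)|^2 .
\end{equation}
The strengths $g_k$ are non-negative and sum to one. Hence $g_k$ is the fraction of the absolute limit which the resonance $k$ attains. A dense spectrum only divides this fixed total among more lines.

Molecules cannot place much of the total at low frequency. For any free molecule at $B=0$, the internal transitions satisfy
\begin{equation}\label{limitmol}
\sum_{\nu_k\le\omega}g_k\le\frac{2\hbar\omega}{E_{\rm rot}}
\tanh\frac{\hbar\omega}{2k_BT}\,.
\end{equation}
Here $E_{\rm rot}=\hbar^2/\langle\sum_aM_a|{\bf R}_a-{\bf R}_{\rm cm}|^2\rangle$, which agrees with the earlier definition for two nuclei. For optically pumped or other non-thermal populations, the same inequality holds for $\sum|g_k|$ with the hyperbolic tangent replaced by one.

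In particular, a parity doublet with splitting $E_{\rm dbt}\ll E_{\rm rot}$ is much weaker than a rotational line. For a fully populated component of a ${}^3\Delta_1$ doublet with $J=J_z=1$, and ${\bf d}_2=0$, Appendix B gives the resonant value
\begin{equation}\label{doublet}
\frac{|D|}{d_1}=Q\,\frac{|\bar d|}{2Z_1e\bar X}\,\frac{E_{\rm dbt}}{E_{\rm rot}}\,.
\end{equation}
This agrees with the matrix elements of Ref.~\cite{FTBW}. The last factor is absent from the doublet entries in the table of Ref.~\cite{FT}. With the ThO parameters used there and $Q=10^6$, Eq.~\eqref{doublet} gives $0.2$ in place of $5\times10^4$.

\textbf{Crystal EDM which reaches the limit:} Equation \eqref{limitmol} does not restrict a macroscopic body, for which $E_{\rm rot}$ is negligible. Consider a wide piezoelectric plate without electrodes, of area $S$, occupying $|x|<L/2$. Let $\rho$ be its density, $v$ the longitudinal sound speed, $\beta$ the piezoelectric stress constant and $\varepsilon$ the clamped permittivity. The electromechanical coupling is $\kappa^2=4\pi\beta^2/(\varepsilon\rho v^2)$.

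Suppose that one nuclear species, which carries a fraction $\eta$ of the mass, is polarized along $+x$ for $x>0$ and along $-x$ for $x<0$. According to Eq.~\eqref{force}, the two halves are pushed in opposite directions. The resulting strain polarizes the crystal. In linear piezoelectric theory, that is, to leading order in the ratio of the lattice spacing to $L$, Appendix C gives
\begin{equation}\label{plate}
D=\frac{2S\beta\eta}{\varepsilon}\,\frac{d}{Ze}
\left[1-\frac{1}{\cos(zL/2v)}\right].
\end{equation}
For $\omega\ll v/L$ this is proportional to $\omega^2$. For $\omega\gtrsim v/L$ there is no small factor of frequency. Screening is complete only if sound has time to cross the sample.

Choose $L=\pi v/\omega$, so that the fundamental mode is in resonance. For $Q\gg1$, the EDM per polarized nucleus is
\begin{equation}\label{pernucleus}
\frac{|D|}{Nd}=Q\,\omega\tau\,,\qquad
\tau=\frac{8M|\beta|}{\pi^2Ze\,\varepsilon\rho v}\,,
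\end{equation}
where $N$ is the number of such nuclei. The fractions of the two limits attained by this mode are
\begin{equation}\label{fraction}
\frac{|D|}{Q\omega\sqrt{\alpha_0\Lambda}}
=\frac{8}{\pi^2}\sqrt{\frac{\eta\kappa^2}{\varepsilon-1+\kappa^2}}\,,
\qquad g=\frac{8\eta}{\pi^2}\,.
\end{equation}
Neither depends on the frequency. Comparing with Eq.~\eqref{limitmol} at equal $\Lambda$, the plate absorbs more than any molecular resonance at the same frequency by at least the factor
\begin{equation}\label{gain}
\frac{4\eta}{\pi^2}\,\frac{E_{\rm rot}}{\hbar\omega}\,
\coth\frac{\hbar\omega}{2k_BT}\,.
\end{equation}

This geometry also separates the nuclear EDM from the Schiff moment. The Schiff moment and the hyperfine effect produce a local stress and a local polarization proportional to the spin \cite{Piezo}. Both are odd in $x$ and give no total EDM, provided that the two halves are polarized equally (Appendix C). For uniform spin polarization the situation is reversed: the force in Eq.~\eqref{force} then only translates the plate.

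As an example we take AlN with polarized ${}^{27}$Al and the rounded constants $\rho=3.26$~g/cm${}^3$, $v=11$~km/s, $\beta=1.5$~C/m${}^2$ and $\varepsilon=9$. Then $\eta=0.66$, $\kappa=0.27$ and $\tau=8\times10^{-17}$~s. The two fractions in Eq.~\eqref{fraction} are $0.06$ and $0.53$.

At $\omega/2\pi=1$~MHz, where $L=5.5$~mm, we obtain $|D|/(Nd)=5\times10^{-10}\,Q$. The optical-phonon mechanism of Ref.~\cite{FS} scales as $(\omega/\omega_{\rm opt})^2$, which is below $10^{-14}$ here. The molecular formula of Ref.~\cite{FT} gives $3\times10^{-11}$ for LiF and $3\times10^{-10}$ for TlF, with no factor $Q$, since no rotational resonance lies so low. For $E_{\rm rot}=5\times10^{-5}$~eV, the gain \eqref{gain} is $3\times10^3$ at zero temperature and $10^6$ at 10~mK.

We do not claim sensitivity to the QCD axion, and Eq.~\eqref{limitW} shows why this would be difficult. Take a narrow axion line for which the spectral density of $f$ has the peak value $1/\Gamma$. Quanta are then absorbed at a net rate of at most $\Lambda\omega^3/(2\hbar\Gamma)$. For 1~kg of polarized protons with the parameters of Ref.~\cite{FT} ($d=8\times10^{-34}\,e\,$cm and $\omega/\Gamma=10^6$), this is about $0.2\,(m_ac^2/10^{-4}\,{\rm eV})^2$ per year, whatever the host material. The limit concerns spin-conserving absorption through the nuclear EDM. It does not restrict the Schiff moment or hyperfine mechanisms, which lie outside Eq.~\eqref{H0}.

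\section*{Appendix A}

Here we derive Eqs.~\eqref{force} and \eqref{moving}. A nucleus with center of mass $\bf R$ and charge $q=Ze$ located at ${\bf R}+\bm\xi$ has the Lagrangian
\begin{equation}
\mathcal L=\frac{M\dot{\bf R}^2}{2}
+\frac qc(\dot{\bf R}+\dot{\bm\xi})\cdot{\bf A}({\bf R}+\bm\xi)
-q\phi({\bf R}+\bm\xi)\,.
\end{equation}
Its part linear in $\bm\xi$ equals ${\bf d}\cdot({\bf E}+\dot{\bf R}\times{\bf B}/c)$ plus the total derivative of ${\bf d}\cdot{\bf A}/c$. This is the usual interaction of a point EDM. The term $\dot{\bf d}\cdot{\bf A}/c$ in $\mathcal L$ describes the current of the changing dipole and is required by gauge invariance.

The corresponding Hamiltonian of the system is
\begin{equation}
H_{\rm lab}=U_1H_0U_1^\dagger
-\frac1c\sum_a\dot{\bf d}_a\cdot{\bf A}({\bf R}_a+\bm\xi_a)\,,
\end{equation}
where $U_1=\exp(i\sum_a\bm\xi_a\cdot{\bf p}_a/\hbar)$, so that $U_1{\bf R}_aU_1^\dagger={\bf R}_a+\bm\xi_a$. At $B=0$ its linear part is the interaction $\sum_a\bm\xi_a\cdot\nabla_aV_0$ of Ref.~\cite{FT}. The total EDM is ${\bf D}+\sum_a{\bf d}_a=U_1{\bf D}U_1^\dagger$.

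The substitution $\psi=U\psi'$ replaces $H$ by $U^\dagger HU-i\hbar U^\dagger\dot U$. We drop terms which depend on time only. For $U=U_1$ we get
\begin{equation}
H_0+\sum_a\dot{\bm\xi}_a\cdot\bm\Pi_a\,,
\end{equation}
and the total EDM becomes $\bf D$. Next take $U_2=\exp(-i\sum_aM_a\dot{\bm\xi}_a\cdot{\bf R}_a/\hbar)$. It replaces $\bm\Pi_a$ by $\bm\Pi_a-M_a\dot{\bm\xi}_a$, which removes the term linear in $\bm\Pi_a$. Since $-i\hbar U_2^\dagger\dot U_2=-\sum_aM_a\ddot{\bm\xi}_a\cdot{\bf R}_a$, we arrive at Eq.~\eqref{force}.

For a free neutral system we use the pseudomomentum \cite{AHS}
\begin{equation}
{\bf K}=\sum_j\left[{\bf p}_j+\frac{q_j}{c}{\bf A}({\bf r}_j)\right]
=\sum_j\bm\Pi_j+\frac{{\bf B}\times{\bf D}}{c}\,.
\end{equation}
It commutes with every $\bm\Pi_j$ and with $V_0$. Because $\sum_jq_j=0$, its components also commute with each other and with $\bf D$. The operator $U_3=\exp(-i{\bf s}\cdot{\bf K}/\hbar)$ shifts all ${\bf r}_j$ by $\bf s$, leaves $H_0$ and $\bf D$ unchanged, and adds to Eq.~\eqref{force} the term
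\begin{equation}
-\dot{\bf s}\cdot{\bf K}=-\dot{\bf s}\cdot\sum_j\bm\Pi_j
-{\bf D}\cdot\frac{\dot{\bf s}\times{\bf B}}{c}\,.
\end{equation}
Finally, $U_4=\exp(i\sum_jm_j\dot{\bf s}\cdot{\bf r}_j/\hbar)$ acts in the same way as $U_2$. It replaces $-\dot{\bf s}\cdot\sum_j\bm\Pi_j$ by $M_T\ddot{\bf s}\cdot{\bf R}_{\rm cm}=\sum_aM_a\ddot{\bm\xi}_a\cdot{\bf R}_{\rm cm}$. This proves Eq.~\eqref{moving}.

The operator $\bf K$ is also conserved in a uniform applied field ${\bf E}(t)$. Differentiating ${\bf K}=M_T\dot{\bf R}_{\rm cm}+{\bf B}\times{\bf D}/c$ gives the Abraham force used in Eq.~\eqref{EN}.

\section*{Appendix B}

Here we derive Eqs.~\eqref{limitD}--\eqref{doublet}. Let $k$ label the pairs of eigenstates $(n,n')$ of $H_0$ with $\hbar\nu_k=E_{n'}-E_n>0$. Put $\Delta_k=p_n-p_{n'}\ge0$, $G_k=\langle n'|G|n\rangle$ and $D_k=\langle n'|D|n\rangle$. Degenerate pairs have equal populations and do not contribute to the response. Define
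\begin{equation}\label{weights}
g_k=\frac{2\Delta_k\nu_k|G_k|^2}{\hbar\Lambda}\,,\qquad
\alpha_k=\frac{2\Delta_k|D_k|^2}{\hbar\nu_k}\,.
\end{equation}
The sum of the $\alpha_k$ is $\alpha_0$, the static polarizability at fixed populations. At nonzero temperature it does not exceed the isothermal polarizability.

Only the nuclear kinetic energy fails to commute with $G$. Therefore, for any $V_0$ and $\bf B$,
\begin{equation}
[G,[H_0,G]]=\hbar^2\Lambda\,.
\end{equation}
The average of the left side is $2\hbar\sum_k\Delta_k\nu_k|G_k|^2$, so $\sum_kg_k=1$.

For the perturbation $-\ddot fG=z^2e^{-izt}G$, first-order perturbation theory gives the amplitude
\begin{equation}\label{kubo}
D=-\frac{z^2}{\hbar}\sum_k\Delta_k
\left[\frac{D_k^*G_k}{\nu_k-z}+\frac{D_kG_k^*}{\nu_k+z}\right].
\end{equation}
By Eq.~\eqref{weights}, $\Delta_k|D_kG_k|/\hbar=\frac12\sqrt{\alpha_kg_k\Lambda}$. Also $|\nu_k-z|\ge|z|/(2Q)$ and $|\nu_k+z|\ge|z|$. Hence
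\begin{equation}
|D|\le\left(Q+\tfrac12\right)|z|\sqrt\Lambda\,\sum_k\sqrt{\alpha_kg_k}\,.
\end{equation}
The Cauchy--Schwarz inequality gives $\sum_k\sqrt{\alpha_kg_k}\le\sqrt{\alpha_0}$, which proves Eq.~\eqref{limitD}. For a harmonically bound nucleus there is a single transition frequency, and $D$ is proportional to $G$. The resonant term of Eq.~\eqref{kubo} then equals $Q|z|\sqrt{\alpha_0\Lambda}$ in modulus, so the constant is sharp.

For a smooth pulse, $U_1$ and $U_2$ equal unity before and after it. The transition probability is $|G_k|^2\nu_k^4|\tilde f(\nu_k)|^2/\hbar^2$, where $\tilde f(\nu)=\int fe^{i\nu t}dt$. Multiplying by $\Delta_k\hbar\nu_k$ and summing gives Eq.~\eqref{limitW}.

For a free molecule at $B=0$ the center of mass separates. In internal transitions, $G$ is replaced by $G'=\sum_aM_a\bm\xi_a\cdot({\bf R}_a-{\bf R}_{\rm cm})$. The Cauchy--Schwarz inequality gives
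\begin{equation}
\langle G'^2\rangle\le\Lambda
\Big\langle\sum_aM_a|{\bf R}_a-{\bf R}_{\rm cm}|^2\Big\rangle
=\frac{\hbar^2\Lambda}{E_{\rm rot}}\,.
\end{equation}
In a thermal state $\Delta_k=(p_n+p_{n'})\tanh(\hbar\nu_k/2k_BT)$, and for any populations $|\Delta_k|\le p_n+p_{n'}$. Closure gives $\sum_k(p_n+p_{n'})|G'_k|^2\le\langle G'^2\rangle$. Inserting these relations and $\nu_k\le\omega$ into Eq.~\eqref{weights} proves Eq.~\eqref{limitmol}.

The matrix element of $N_z$ across a ${}^3\Delta_1$ doublet with $J=J_z=1$ is $1/2$. Thus $|D_k|=|\bar d|/2$ and $|G'_k|=\mu_N\bar X\xi_1/2$. The resonant term of Eq.~\eqref{kubo} has modulus $2Q\omega|D_kG'_k|/\hbar$. With $\hbar\omega=E_{\rm dbt}$ this is Eq.~\eqref{doublet}.

\section*{Appendix C}

Here we derive Eqs.~\eqref{plate}--\eqref{fraction}. Let $u(x,t)$ be the displacement of the lattice of charges. For thickness vibrations, the stress is $\sigma=C^Eu'-\beta E$ and the electric induction is $\varepsilon E+4\pi\beta u'$, where $C^E$ is the stiffness at constant field \cite{Tiersten}. Without electrodes, the induction equals the external field $E_{\rm ext}$. Eliminating $E$, we find the stress and polarization
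\begin{equation}\label{constit}
\sigma=\rho v^2u'-\frac{\beta}{\varepsilon}E_{\rm ext}\,,\qquad
P=\frac{\beta}{\varepsilon}u'+\frac{\varepsilon-1}{4\pi\varepsilon}E_{\rm ext}\,,
\end{equation}
where $\rho v^2=C^E+4\pi\beta^2/\varepsilon$. Setting $\sigma=0$ gives $\alpha_0$, and $\Lambda$ follows from its definition:
\begin{equation}\label{alphaLambda}
\alpha_0=SL\,\frac{\varepsilon-1+\kappa^2}{4\pi\varepsilon}\,,\qquad
\Lambda=SL\rho\eta\xi^2\,.
\end{equation}

Now put $E_{\rm ext}=0$. By Eq.~\eqref{force}, the force density is $\eta\rho\,\ddot\xi\,{\rm sgn}\,x$. With $q=z/v$, the equation of motion and the free-surface conditions are
\begin{equation}
u''+q^2u=q^2\eta\xi\,{\rm sgn}\,x\,,\qquad u'(\pm L/2)=0\,.
\end{equation}
For $\Gamma>0$ the solution is unique:
\begin{equation}
u=\eta\xi\,{\rm sgn}\,x
\left[1-\frac{\cos q(L/2-|x|)}{\cos(qL/2)}\right].
\end{equation}
Both $u$ and $u'$ are continuous at $x=0$. By Eq.~\eqref{constit}, $D=(S\beta/\varepsilon)[u(L/2)-u(-L/2)]$, which is Eq.~\eqref{plate}.

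At $\omega=\pi v/L$ we have $|\cos(zL/2v)|\approx\pi/(4Q)$, so
\begin{equation}
|D|=\frac{8}{\pi^2}\,Q\omega\,\frac{SL|\beta|\eta\xi}{\varepsilon v}\,.
\end{equation}
Together with $NM=SL\rho\eta$ and Eq.~\eqref{alphaLambda}, this gives Eq.~\eqref{pernucleus} and the first part of Eq.~\eqref{fraction}.

The normalized fundamental mode is $u_1=\sqrt{2/L}\,\sin(\pi x/L)$. The strength of a harmonic mode does not depend on temperature, and here it equals
\begin{equation}
g=\frac{S\rho}{\Lambda}
\left(\int\eta\xi\,{\rm sgn}\,x\;u_1\,dx\right)^2=\frac{8\eta}{\pi^2}\,.
\end{equation}

Lastly, add to Eq.~\eqref{constit} a local stress and a local polarization proportional to ${\rm sgn}\,x$, such as those due to the Schiff moment. The polarization integrates to zero. The stress drives an odd strain and hence an even displacement, for which $u(L/2)=u(-L/2)$. Neither contributes to $D$.

\end{document}
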